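\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathcal H}
\newcommand{\kk}[1]{k\langle #1\rangle}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The Tits alternative in positive characteristic]{On the Tits alternative for rational functions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated semigroup of non-constant rational functions over a field of positive characteristic either has polynomial growth or contains a free subsemigroup of rank two. Nothing is assumed about degrees, separability, or ramification, and the field may be finite. Together with the theorem of Bell, Huang, Peng, and Tucker in characteristic zero, this establishes the Tits alternative for endomorphisms of the projective line over every field. If some element of the semigroup of degree at least two does not come from an algebraic group, the growth in the first case is at most quadratic.
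\end{abstract}

\maketitle

\section{Introduction}

The Tits alternative for linear groups \cite{tits} has a counterpart for semigroups, in which solvability is replaced by a condition on growth. A finitely generated semigroup has {\it polynomial growth} if the number of its elements that are products of at most $n$ generators is $O(n^r)$ for some $r$. For $r=1$ and $r=2$ one speaks of at most linear and at most quadratic growth. Okni\'nski and Salwa \cite{os} proved that a finitely generated semigroup of invertible matrices over any field either has polynomial growth or contains a free subsemigroup of rank two.

For rational functions under composition, the corresponding question was first approached through amenability. A semigroup $S$ is {\it right amenable} if $l_\infty(S)$ carries a mean invariant under right translations. Such a semigroup is {\it right reversible}, that is, $Sa\cap Sb\neq\emptyset$ for all $a,b\in S$ (see \cite{pater}, Proposition 1.23). Cabrera and Makienko \cite{cm} related right amenability to the measure of maximal entropy. Pakovich \cite{pak} showed that, apart from the cases of powers and Chebyshev polynomials, right amenability, right reversibility, and the absence of free subsemigroups of rank two are equivalent for semigroups of complex polynomials. He obtained similar results for a class of complex rational functions, which he calls tame. Bell, Huang, Peng, and Tucker \cite{bhpt} then proved the alternative between polynomial growth and free subsemigroups for all finitely generated semigroups of complex rational functions. Their theorem was made uniform by Beaumont \cite{beau}, and was extended to regular polynomial endomorphisms of $\mathbb C^2$ by Zhang \cite{zhang}.

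Much less has been known in characteristic $p>0$. The alternative is proved in \cite[Theorem 1.4]{bhpt} for polynomials of degrees prime to $p$, by means of B\"ottcher coordinates; see also \cite{hindes} for functions with a common superattracting point. In addition, two functions of degree at least two with different sets of preperiodic points generate a free semigroup in every characteristic (\cite{bhpt} for suitable iterates, \cite{beau} in general). This leaves the functions with the same preperiodic points, and over a finite field all functions are of this kind. In characteristic zero, they are treated in \cite{bhpt} using results of Levin \cite{lev} and Ye \cite{ye} on the measure of maximal entropy, which are not available in characteristic $p$. As far as we know, the alternative has remained open even over $\FF_p$. Our main result settles it.

\begin{theorem}\label{main1}
Let $k$ be a field of characteristic $p>0$, and $S$ a finitely generated semigroup of non-constant rational functions over $k$. The conditions below are equivalent.
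\begin{enumerate}[label=\arabic*)]
\item No two elements of $S$ generate a free semigroup of rank two.
\item The growth of $S$ is polynomial.
\item All subsemigroups of $S$ are right amenable.
\item All subsemigroups of $S$ are right reversible.
\end{enumerate}
Conditions 1), 3), and 4) remain equivalent if $S$ is not finitely generated.
\end{theorem}

This statement is not affected by extending $k$, and {\it from now on $k$ is an uncountable algebraically closed field of characteristic $p>0$}. All rational functions are non-constant, and $\sdeg A$ denotes the separable degree of $A$.

Let $G$ be $\Gm$, $\Ga$, or an elliptic curve, and $\overline G$ its smooth completion. A non-constant map between such groups is {\it affine} if it is a homomorphism followed by a translation. A {\it group covering} is a Galois covering $\pi:\overline G\to\PP^1$ whose deck transformations are affine. A rational function $A$ {\it lifts} through $\pi$ if $A\circ\pi=\pi\circ\widehat A$ for some affine map $\widehat A:G\to G$. We call a function of degree at least two {\it special} if it lifts through some group covering. This is essentially the notion of a dynamically affine map (see \cite{bridy}). Besides powers, Chebyshev polynomials, and Latt\`es maps, it includes additive polynomials and their quotients. In the presence of a non-special function, Theorem \ref{main1} takes a sharper form.

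\begin{theorem}\label{main2}
Let $S$ be a finitely generated semigroup of rational functions over $k$, which contains a non-special function of degree at least two. The conditions below are equivalent.
\begin{enumerate}[label=\arabic*)]
\item No two elements of $S$ generate a free semigroup of rank two.
\item The growth of $S$ is at most quadratic.
\item The number of elements of $S$ with prescribed degree and separable degree is bounded by a constant.
\end{enumerate}
If $S$ consists of separable functions of degree at least two, the list can be continued.
\begin{enumerate}[label=\arabic*),start=4]
\item The growth of $S$ is at most linear.
\item Any $A,B\in S$ satisfy $A^{\circ 2i}=A^{\circ i}\circ B^{\circ j}$ and $B^{\circ 2j}=B^{\circ j}\circ A^{\circ i}$ for some $i,j\geq1$.
\end{enumerate}
\end{theorem}

Quadratic growth occurs for the semigroup generated by $z^p$ and a separable non-special function over $\FF_p$. The equations in 5) are those by which Levin and Przytycki \cite{lp} characterized non-special complex rational functions with the same measure of maximal entropy. Special functions are governed by the next result.

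\begin{theorem}\label{main3}
Let $A$ be a special function with $\sdeg A\geq 2$. There is a group covering $\pi$ such that, for every rational function $B$ that does not lift through $\pi$, the functions $B\circ A^{\circ n}$ and $B\circ A^{\circ 2n}$ generate a free semigroup of rank two for all large $n$.
\end{theorem}

The starting point of our proofs is the main idea of \cite{pak}: a relation involving high iterates forces fiber products of these iterates to have components of genus zero, and this is a severe restriction. In \cite{pak}, such components are controlled by the tameness assumption \cite{tame} or, for polynomials, by the Ritt theory \cite{zm}. We use the idea as follows. The two sides of a relation are two decompositions of one rational function. They give two chains of subfields of $k(z)$ with the same bottom term, and all composita of their terms have genus zero. We show that if both chains run along iterates of a non-special function, then they approach each other until they are a bounded distance apart. Otherwise, a large finite group acts on an infinite tower of curves of genus at most one, and we prove that such a tower consists of isogenies, however wild the ramification is. The observation that genus zero along a tower forces Galois closures to have genus at most one is not ours; in characteristic zero it underlies \cite{aol} and \cite{tame}.

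Section 2 collects the known results that we need. Section 3 deals with towers of curves of small genus. Special functions are studied in Section 4, which contains the proof of Theorem \ref{main3}, and non-special functions in Section 5. Theorems \ref{main1} and \ref{main2} are deduced in Section 6.

\section{Semigroups, preperiodic points, and curve fields}

\subsection{Semigroups}
Two elements of a semigroup form a {\it free pair} if distinct words in them have distinct values. Rational functions are surjective, so in an equality of compositions a common right factor can be cancelled.

\begin{theorem}[\cite{os}, \cite{wolf}]\label{linear}
Let $K$ be any field. A finitely generated subsemigroup of ${\rm GL}_n(K)$ without free pairs generates a virtually nilpotent group, and therefore has polynomial growth. \qed
\end{theorem}

\begin{lemma}\label{fibers}
Let $S'\to S$ be a surjective homomorphism of semigroups. If $S$ has a free pair, then so does $S'$. The converse holds if the fibers have bounded cardinality.
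\end{lemma}
\begin{proof}
Any lift of a free pair is free. Conversely, if distinct words $w,w'$ in a free pair of $S'$ have the same image, then so do the $n+1$ distinct elements $w^iw'^{\,n-i}$, $0\leq i\leq n$, for every $n\geq 1$.
\end{proof}

\begin{lemma}\label{folner}
A semigroup $S$ of rational functions is right amenable whenever its finitely generated subsemigroups have polynomial growth.
\end{lemma}
\begin{proof}
Given a finite set $X\subset S$ and $\varepsilon>0$, let $X_n$ be the set of products of at most $n$ elements of $X$, and choose $n$ with $|X_{n+1}|\leq(1+\varepsilon)|X_n|$. For $A\in X$, right multiplication by $A$ maps $X_n$ injectively to $X_{n+1}$. Hence it moves the uniform probability measure on $X_n$ by at most $2\varepsilon$ in the $l_1$-norm. A weak-$*$ cluster point of this net of measures is a right invariant mean.
\end{proof}

\subsection{Preperiodic points}
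Let $\Prep(A)\subset\PP^1(k)$ be the set of preperiodic points of $A$. The first part of the following theorem is \cite[Theorem 1.3]{bhpt}. The second combines \cite[Theorem 5.1]{fak} with the Northcott theorem (see \cite[Section 3.2]{bhpt}).

\begin{theorem}\label{prep}
Let $A$ and $B$ be rational functions of degree at least two.
\begin{enumerate}[label=\alph*)]
\item If $\Prep(A)\neq\Prep(B)$, then $A^{\circ j},B^{\circ j}$ is a free pair for some $j$.
\item The set $\Prep(A)$ is infinite. If $A$ is defined over a finitely generated field $K$, then for each $c$ only finitely many points of $\Prep(A)$ have degree at most $c$ over $K$. \qed
\end{enumerate}
\end{theorem}

\begin{corollary}\label{orbits}
Let $S$ be a finitely generated semigroup of rational functions without free pairs, $A\in S$ a function of degree at least two, and $\Pi=\Prep(A)$. Then $B^{-1}(\Pi)=\Pi$ for all $B\in S$, and each point of $\Pi$ has a finite $S$-orbit.
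\end{corollary}
\begin{proof}
Since $\Prep(A\circ B)=\Pi$, we have $\Pi=B^{-1}(A^{-1}(\Pi))=B^{-1}(\Pi)$. The orbit of $y\in\Pi$ lies in $\Pi\cap\PP^1(K)$ for a finitely generated field $K$ over which $S$ and $y$ are defined.
\end{proof}

\subsection{Curve fields}
Fix an algebraic closure $\Omega$ of $k(z)$. Automorphisms of fields are always $k$-linear. To dispose of inseparability, we work with perfect fields. A {\it curve field} is a subfield $L\subset\Omega$ that is the perfect closure of a finitely generated extension $L^0\neq k$ of $k$. We call $L^0$, or the corresponding smooth projective curve, a {\it model} of $L$. Any two models differ by a power of Frobenius. Thus the genus $g(L)$ and the set of points of $L$ are well defined, and a finite group of automorphisms of $L$ preserves every model. We call $L$ {\it rational} if $g(L)=0$.

An extension $M/L$ of curve fields is finite and separable. Each model of $L$ lies under a unique model of $M$ that is separable over it, so $M/L$ can be viewed as a separable covering of curves of degree $[M:L]$. For $y\in\Omega\setminus k$, we denote by $\kk y$ the perfect closure of $k(y)$. Then
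$$[\kk y:\kk{A(y)}]=\sdeg A.$$
We say that $M/L$ is a {\it $D$-extension} if it can be refined into a chain of extensions of degree at most $D$. The inequality $[EM:EL]\leq[M:L]$ will be used without comment. It shows that $EM/EL$ is a $D$-extension whenever $M/L$ is.

The first two facts below are the Riemann--Hurwitz formula and the Castelnuovo inequality (see \cite{sti}). For the third, see \cite{sti2}.

\begin{lemma}\label{std}
Let $L$ and $M$ be curve fields.
\begin{enumerate}[label=\alph*)]
\item If $L\subset M$, then $g(M)\geq g(L)$ and $g(M)-1\geq[M:L](g(L)-1)$. If moreover $g(L)=0$, $g(M)\leq1$, and $M\neq L$, then $M/L$ has at least one and at most $2[M:L]$ branch points.
\item If $l=[LM:L]$ and $m=[LM:M]$, then
$$g(LM)\leq l\,g(L)+m\,g(M)+(l-1)(m-1).$$
\item If $g(M)\geq 2$, the order of a finite group of automorphisms of $M$ is bounded in terms of $g(M)$. If $g(M)=1$, the translations have index at most $24$ in such a group. \qed
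\end{enumerate}
\end{lemma}

\section{Towers of curves of genus at most one}

\subsection{Isogenies and hulls}
A {\it group structure} on a curve field $M$ is a set $\Sigma$ of its points such that either $g(M)=1$ and $\Sigma=\emptyset$, or $g(M)=0$ and $|\Sigma|\in\{1,2\}$. Removing $\Sigma$ from a model and choosing an origin, we get an elliptic curve, $\Ga$, or $\Gm$. These are the three {\it types} of group structures. An automorphism of finite order that preserves $\Sigma$ is affine, and whether it is a translation does not depend on the choices. The set of fixed points of a non-trivial translation is exactly $\Sigma$.

Let $M$ have a group structure $\Sigma$. An extension $M'/M$ is an {\it isogeny} if the preimage of $\Sigma$ is a group structure on $M'$ for which the covering is affine. The field $M'$ is then always given this structure, which has the same type as $\Sigma$. An isogeny is Galois, and its group consists of translations. Conversely, the quotient by a finite group of translations has a group structure for which the quotient map is an isogeny. An isogeny of an isogeny is an isogeny. So is the compositum of two isogenies of $M$, since it corresponds to a component of a fiber product of groups.

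The union $\HH(M)\subset\Omega$ of all isogenies of $M$ is therefore an infinite Galois extension of $M$, which we call the {\it hull} of $M$. Each curve field $M'$ with $M\subset M'\subset\HH(M)$ is an isogeny of $M$, and $\HH(M')=\HH(M)$. A {\it level} of a hull $\HH$ is a curve field having a group structure with hull $\HH$.

\begin{lemma}\label{unique}
Let $\HH$ and $\HH'$ be the hulls of two group structures on the same curve field $M$. If $\HH\cap\HH'\neq M$, then the structures coincide.
\end{lemma}
\begin{proof}
Take a curve field $M'$ with $M\subsetneq M'\subset\HH\cap\HH'$. A non-trivial element of $\Gal(M'/M)$ is a translation for both induced structures on $M'$. Hence both structures on $M$ are equal to the image of its set of fixed points.
\end{proof}

In particular, the structure on a level of $\HH$ is determined by $\HH$, and any inclusion of levels is an isogeny. The intersection of two levels $M_1,M_2$ is a level, being the fixed field of the finite group of translations of $M_1M_2$ generated by $\Gal(M_1M_2/M_1)$ and $\Gal(M_1M_2/M_2)$.

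The {\it index} of a curve field $P\subset\HH$ is the minimum of $[M:P]$ over all levels $M\supset P$. If $P\subset Q\subset\HH$, then the index of $Q$ does not exceed that of $P$, because $MQ$ is again a level.

\subsection{Large groups of automorphisms}
Set $b(D)=48D^3$.

\begin{lemma}\label{equiv}
Let $M'/M$ be an extension of curve fields of genus at most one with $[M':M]\leq D$. Let $\Gamma$ be a finite group of automorphisms of $M'$ that preserves $M$ and acts on it faithfully.
\begin{enumerate}[label=\alph*)]
\item If $M$ has a group structure for which $\Gamma$ acts by translations, and $|\Gamma|>b(D)$, then $M'/M$ is an isogeny and $\Gamma$ acts on $M'$ by translations.
\item If $M'\neq M$ and $|\Gamma|>b(D)^2$, then $M$ has a $\Gamma$-invariant group structure for which $\Gamma$ contains more than $b(D)$ translations.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a finite group of automorphisms of a curve preserves a non-empty set of at most $2D$ points. In genus one, its order is at most $48D$. In genus zero, its order is at most $(2D)^3$ if the set has three or more points. Both numbers are at most $b(D)$.

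a) If $g(M)=1$, then $g(M')=1$ and $M'/M$ is an isogeny. Let $g(M)=0$, and let $\Sigma'$ be the preimage of the structure $\Sigma$. By the above, $g(M')=0$ and $|\Sigma'|\leq 2$. If $|\Sigma|=2$, the covering is a monomial in suitable coordinates, hence an isogeny.

Let $|\Sigma|=1$, so that $\Gamma$ is a $p$-group. A $p$-group fixing two points of $\PP^1$ is trivial, and $|\Gamma|>2$, so $|\Sigma'|=1$. The covering is thus given by a polynomial $\varphi(y)$, and $\Gamma$ acts by maps $y\mapsto y+v$. For each such $v$ the difference $\varphi(y+v)-\varphi(y)$ is constant, that is,
$$\varphi(y+v)-\varphi(y)-\varphi(v)+\varphi(0)=0.$$
The left side has degree at most $D<|\Gamma|$ in $v$, so it vanishes identically. Hence $\varphi-\varphi(0)$ is additive, and $M'/M$ is an isogeny.

In all cases, each element of $\Gamma$ acts on $M'$ affinely. If $\lambda$ is its linear part, then the image of $\lambda-1$ lies in the finite kernel of the isogeny, so $\lambda=1$.

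b) For $g(M)=1$ this follows from Lemma \ref{std}. If $g(M)=0$, the branch locus of $M'/M$ is a non-empty invariant set of at most $2D$ points, so it has one or two points. If it has two, it is a group structure for which the translations have index at most two in $\Gamma$. Suppose it has one point, and let $T\subset\Gamma$ be the subgroup of translations. The group $\Gamma/T$ embeds in $k^*$ and acts freely on $T\setminus\{0\}$ by multiplication. If $T\neq0$, we get $|\Gamma|<|T|^2$, so $|T|>b(D)$. If $T=0$, then $\Gamma$ is cyclic of order prime to $p$. It fixes two points, and consists of translations for the structure formed by them.
\end{proof}

\begin{lemma}\label{vertical}
Let $L\subset M\subset M'$ be curve fields such that $M/L$ and $M'/L$ are Galois, with groups $\Gamma$ and $\Gamma'$. Suppose that $M$ and $M'$ have invariant group structures of the same type, and that $\Gamma$ contains more than two translations. Then these structures have the same hull.
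\end{lemma}
\begin{proof}
In genus one this is clear, so let the genus be zero. Let $T'\subset\Gamma'$ be the subgroup of translations, and $\Delta=\Gal(M'/M)$. Suppose that $\Delta$ contains an element $\rho\notin T'$. Being normal, $\Delta$ contains the commutators of $\rho$ with all elements of $T'$. For type $\Gm$, these are all the squares in the cyclic group $T'$, and $\Gamma'=\Delta T'$, so $|\Gamma|\leq2$. For type $\Ga$, they fill $T'$, so $|\Gamma|$ is prime to $p$. Both conclusions contradict the assumption on $\Gamma$.

Thus $\Delta\subset T'$, and $M'/M$ is an isogeny for the quotient structure on $M$. This structure is $\Gamma$-invariant. Since the translations in $\Gamma$ act freely outside the given structure $\Sigma$, any invariant set of at most two points lies in $\Sigma$. The two structures on $M$ have the same type, so they coincide.
\end{proof}

The next statement is the source of all algebraic groups in this paper.

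\begin{proposition}\label{tower}
Let $L_0\subset L_1\subset\cdots$ and $F_0\subset F_1\subset\cdots$ be infinite chains of curve fields such that $L_0=F_0$, all composita $L_nF_t$ are rational, and $2\leq[L_{n+1}:L_n]\leq D$ for all $n$. Suppose that for some $r$
$$[L_nF_r:L_n]>b(D)^2,\qquad n\geq0.$$
Then the union of the fields $F_t$ is contained in a hull.
\end{proposition}
\begin{proof}
Fix $t\geq r$, and let $M_{t,n}$ be the Galois closure of $L_nF_t/L_n$. The images of the groups $\Gal(\Omega/L_n)$ in the group of the Galois closure of $F_t/F_0$ decrease, so they are constant for $n\geq n(t)$, say. For these $n$, the conjugates of $F_t$ over $L_n$ do not depend on $n$. Hence $M_{t,n+1}=M_{t,n}L_{n+1}$, and restriction identifies all the groups $\Gal(M_{t,n}/L_n)$ with one group $\Gamma_t$. We have
$$[M_{t,n+1}:M_{t,n}]=[L_{n+1}:L_n],\qquad |\Gamma_t|\geq[L_nF_r:L_n]>b(D)^2.$$

The field $M_{t,n}$ is a compositum of at most $[F_t:F_0]$ rational fields, each of degree at most $[F_t:F_0]$ over $L_n$. By the Castelnuovo inequality, its genus is bounded independently of $n$. If $g(M_{t,n})\geq2$ for some $n\geq n(t)$, the genera would tend to infinity by Lemma \ref{std}\,a). So $g(M_{t,n})\leq1$ for $n\geq n(t)$.

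By Lemma \ref{equiv}\,b), the field $M_{t,n(t)}$ has a $\Gamma_t$-invariant group structure for which $\Gamma_t$ contains more than $b(D)$ translations. Applying Lemma \ref{equiv}\,a) repeatedly to the subgroup of translations, we see that all extensions $M_{t,n+1}/M_{t,n}$, $n\geq n(t)$, are isogenies, and that this subgroup acts by translations on every $M_{t,n}$. The structures on these fields are $\Gamma_t$-invariant. They have a common type and a common hull $\HH_t\supset F_t$.

One of the three types occurs for infinitely many $t$. If $t<t'$ are two such indices, then Lemma \ref{vertical}, applied to $L_n\subset M_{t,n}\subset M_{t',n}$ with large $n$, gives $\HH_t=\HH_{t'}$. This hull contains every $F_t$.
\end{proof}

\subsection{Rigidity of hulls}

\begin{lemma}\label{absorb}
For each $c$ there is $N_1(c)$ with the following property. Let $P\subset Q$ be curve fields in a hull $\HH$, where $P$ has index at most $c$ and $[Q:P]\geq N_1(c)$. If $E\supset P$ is a curve field with $[E:P]\leq c$ and $g(EQ)\leq c$, then $E\subset\HH$.
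\end{lemma}
\begin{proof}
Take a level $M\supset P$ with $[M:P]\leq c$, and consider the level $M_1=MQ$. The field $EM_1$ is the compositum of $EQ$ and $M_1$, and has degree at most $c$ over each of them. So its genus is bounded in terms of $c$. The group $\Gal(EM_1/EM)$ acts faithfully on $M_1$ by translations, and its order is at least $[Q:P]/c^2$. If $N_1(c)$ is large, then $g(EM_1)\leq1$ by Lemma \ref{std}\,c), and $EM_1/M_1$ is an isogeny by Lemma \ref{equiv}\,a).
\end{proof}

\begin{proposition}\label{rigid}
For each $c$ there is $N_2(c)$ with the following property. Let $P\subset Q$ and $P'\subset Q'$ be curve fields in hulls $\HH$ and $\HH'$ respectively, such that:
\begin{enumerate}[label=\arabic*)]
\item the indices of $P$ in $\HH$ and of $P'$ in $\HH'$ are at most $c$;
\item $[PP':P]$, $[PP':P']$, and $g(QQ')$ are at most $c$;
\item $[Q:P]$ and $[Q':P']$ are at least $N_2(c)$, and $Q'/P'$ is a $c$-extension.
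\end{enumerate}
Then $\HH=\HH'$.
\end{proposition}
\begin{proof}
Set $N=\max(N_1(c),c^2+1)$, $N_2(c)=\max(cN,N_1(c^2N))$, and $R=PP'$. Since $RQ'\subset QQ'$, Lemma \ref{absorb} gives $R\subset\HH'$. The extension $RQ'/R$ is a $c$-extension of degree at least $N$, so it has an intermediate field $R_1\subset\HH'$ with $N\leq[R_1:R]\leq cN$. As $[R_1:P]\leq c^2N$ and $R_1Q\subset QQ'$, Lemma \ref{absorb} gives $R_1\subset\HH$.

Thus $R\subset R_1\subset\HH\cap\HH'$, and $R$ has index at most $c$ in both hulls. Choose levels $M$ of $\HH$ and $M'$ of $\HH'$ of degree at most $c$ over $R$. The field $M'R_1$ is a level of $\HH'$, so its genus is at most one. Lemma \ref{absorb}, applied to $R\subset R_1\subset\HH$ and $E=M'$, shows that $M'\subset\HH$. Symmetrically, $M\subset\HH'$. Hence $MM'$ is a level of both hulls. It does not contain $R_1$, since $[R_1:R]>c^2$. By Lemma \ref{unique}, $\HH=\HH'$.
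\end{proof}

\section{Semigroups containing a special function}

\subsection{The hull of a special function}
Let $A$ be a rational function with $d=\sdeg A\geq2$. An {\it $A$-tower} is a chain of fields $F_t=\kk{z_t}$, $t\geq 0$, where $z_t\in\Omega\setminus k$ and $A(z_{t+1})=z_t$. Any finite chain of this form extends to an $A$-tower, and any two $A$-towers are related by an automorphism of $\Omega$. We fix an automorphism $\sigma$ of $\Omega$ with $A(\sigma(z))=z$, take $z_t=\sigma^t(z)$, and denote the union of the $F_t$ by $F_\infty$.

\begin{lemma}\label{invariant}
If $F_\infty$ lies in a hull $\HH$, then $\HH$ is invariant under $\sigma$ and $\Gal(\Omega/F_0)$.
\end{lemma}
\begin{proof}
We first show that any hull $\HH'\supset F_\infty$ equals $\HH$. Take levels $P$ of $\HH$ and $P'$ of $\HH'$ containing $F_0$, and set $Q=PF_t$, $Q'=P'F_t$. These fields have genus at most one, and the degree of $QQ'$ over each of them is bounded independently of $t$. So $g(QQ')$ is bounded too. Moreover, $Q/P$ and $Q'/P'$ are $d$-extensions whose degrees tend to infinity. Hence Proposition \ref{rigid} applies for large $t$.

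It follows that $\HH$ is invariant under $\sigma$ and $\Gal(\Omega/F_\infty)$. The stabilizer of $\HH$ in $\Gal(\Omega/F_0)$ contains the open subgroup $\Gal(\Omega/P)$, so it equals $\Gal(\Omega/E)$ for a finite extension $E/F_0$. We have $E\subset F_\infty$, hence $E\subset F_t$ for some $t$. Therefore $\Gal(\Omega/F_0)=\sigma^{-t}\Gal(\Omega/F_t)\sigma^t$ preserves $\HH$.
\end{proof}

In this situation, for $y\in\Omega\setminus k$ we set $\HH_y=\theta(\HH)$, where $\theta$ is any automorphism of $\Omega$ with $\theta(z)=y$. By Lemma \ref{invariant}, this does not depend on $\theta$, and
\begin{equation}\label{hullA}
\HH_{A(y)}=\HH_y .
\end{equation}
The field $\kk y$ lies in $\HH_y$, with an index $\gamma$ independent of $y$. Call a rational function $B$ {\it compatible} if $\HH_{B(y)}=\HH_y$ for one $y$, or equivalently for all $y$.

\begin{proposition}\label{lift}
The function $A$ is special if and only if $F_\infty$ lies in a hull. In this case, there is a group covering through which all compatible functions lift.
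\end{proposition}
\begin{proof}
Let $A\circ\pi=\pi\circ\widehat A$ for a group covering $\pi$. Choose points $x_t\in G(\Omega)\setminus G(k)$ with $\widehat A(x_{t+1})=x_t$. The perfect closures of their fields of definition form a chain of isogenies. So the $A$-tower $\kk{\pi(x_t)}$ lies in a hull, and then so does every $A$-tower.

Conversely, let $F_\infty\subset\HH$. Since levels are closed under intersection, there is a smallest level $M$ of $\HH$ containing $F_0$. The group $\Gal(\Omega/F_0)$ preserves $\HH$, hence also $M$ and its structure. Therefore the model $M^0$ of $M$ separable over $k(z)$ defines a group covering $\pi:\overline G\to\PP^1$.

Let $B$ be compatible, and $\theta$ an automorphism of $\Omega$ with $\theta(z)=B(z)$. Then $\theta(\HH)=\HH$, so $\theta(M)$ is the smallest level containing $\kk{B(z)}$. Thus $\theta(M)\subset M$, and this extension is an isogeny. The elements of $\theta(M^0)$ are separable over $k(B(z))$, hence over $k(z)$, so $\theta(M^0)\subset M^0$. This inclusion defines a morphism $\widehat B:\overline G\to\overline G$ with $B\circ\pi=\pi\circ\widehat B$. It is affine, being a power of Frobenius followed by a separable affine map. By \eqref{hullA}, this applies to $B=A$.
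\end{proof}

\subsection{Free pairs}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $\pi$ from Proposition \ref{lift}. If $B$ does not lift, it is not compatible. Set
$$m=\sdeg B,\qquad c_1=\max(\gamma,m,d),\qquad N=N_2(c_1),\qquad c_2=\max(c_1,mN),$$
and let $n$ satisfy $d^n\geq\max(N,N_2(c_2))$. We view rational functions as elements of $k(z)\subset\Omega$, and put $Q(V)=\HH_V\cap\kk z$. All curve fields in this proof lie in $\kk z$, so they are rational.

First, if $V=B\circ A^{\circ i}\circ W$ with $i\geq n$, then
\begin{equation}\label{core}
[Q(V):\kk V]<N.
\end{equation}
Otherwise Proposition \ref{rigid} with $c=c_1$ applies to the fields $\kk V\subset Q(V)$ in $\HH_V$ and $\kk{A^{\circ i}\circ W}\subset\kk W$ in $\HH_{A^{\circ i}\circ W}=\HH_W$. It gives $\HH_V=\HH_{A^{\circ i}\circ W}$, which means that $B$ is compatible.

Second, let also $V'=B\circ A^{\circ j}\circ W'$ with $j\geq n$. We claim that
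\begin{equation}\label{peel}
\HH_V=\HH_{V'}\quad\Longrightarrow\quad \HH_W=\HH_{W'}\ \text{ and }\ \frac1N<\frac{\sdeg V}{\sdeg V'}<N.
\end{equation}
Indeed, $Q(V)$ and $Q(V')$ are the same field $Q$, so the inequalities follow from \eqref{core}. Put $P=\kk{A^{\circ i}\circ W}$ and $P'=\kk{A^{\circ j}\circ W'}$. Then
$$[PP':P]\leq[PP'Q:PQ]\,[PQ:P]\leq[P':\kk{V'}]\,[Q:\kk V]\leq mN,$$
and likewise $[PP':P']\leq mN$. Proposition \ref{rigid} with $c=c_2$, applied to $P\subset\kk W$ and $P'\subset\kk{W'}$, gives $\HH_W=\HH_{W'}$.

Now suppose that two words in the letters $B\circ A^{\circ n}$ and $B\circ A^{\circ 2n}$ have the same value. Remove letters from the left of both words, one at a time. By \eqref{peel}, the two remainders always have the same hull. If one remainder is $z$ while the other is a non-empty word $V$, then $Q(V)=\kk z$. This contradicts \eqref{core}, as $\sdeg V\geq d^n\geq N$. So the words have the same length. If they differ, consider the remainders starting at the rightmost position where they do. Their separable degrees have ratio $d^{\pm n}$, which contradicts \eqref{peel}.
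\end{proof}

\subsection{Semigroups of affine maps}
We identify $\End(\Ga)$ with the ring $k\{\tau\}$, where $\tau c=c^p\tau$. It lies in the division ring $k((\tau^{-1}))$ of skew Laurent series. The first half of the next proof is an additive version of the argument with B\"ottcher coordinates due to Jiang and Zieve (see \cite{bhpt}). The conjugation it uses is familiar from the theory of Drinfeld modules.

\begin{lemma}\label{additive}
A finitely generated multiplicative semigroup $\Lambda\subset k\{\tau\}\setminus\{0\}$ without free pairs has polynomial growth.
\end{lemma}
\begin{proof}
Degrees in this proof are taken with respect to $\tau$. If $\Lambda\subset k^*$, it is commutative. So assume that it contains an element $\alpha$ of degree $r\geq1$, with leading coefficient $a$. There is a series $u=\sum_{i\geq0}u_i\tau^{-i}$ with $u_0\neq0$ and $u\alpha=\tau^ru$. Indeed, comparison of coefficients prescribes the value of $u_i^{p^r}-a^{p^{-i}}u_i$ in terms of $u_0,\dots,u_{i-1}$.

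We claim that $u\Lambda u^{-1}\subset\overline\FF_p((\tau^{-1}))$. If not, then after multiplying by $\tau^r$ on the right we find in $u\Lambda u^{-1}$ an element $h=\sum_{i\geq0}h_i\tau^{m-i}$ of degree $m\geq1$ with a transcendental coefficient. Let $i$ be minimal with $h_i\notin\overline\FF_p$. A word in $h$ and $\tau^r$ is determined by its degree $e$ and by the degrees $e_1<\dots<e_l$ of the subwords standing to the left of the occurrences of $h$. The coefficient of $\tau^{e-i}$ in the value of this word is
$$h_0^{\,p^{e_1}+\dots+p^{e_l}}\ \text{ if } i=0,\qquad\quad c_0+\sum_{j=1}^lc_jh_i^{p^{e_j}}\ \text{ if } i>0.$$
Here $c_0\in\overline\FF_p$, and $c_1,\dots,c_l\in\overline\FF_p^{\,*}$ are powers of $h_0$. In both cases this coefficient determines $e_1,\dots,e_l$. Thus $h,\tau^r$ is a free pair, which proves the claim.

Let $R$ be the $\FF_p$-algebra generated by $\Lambda$. Then $R\subset K\{\tau\}$ for a finitely generated field $K$, and $uRu^{-1}\subset\overline\FF_p((\tau^{-1}))$. If $c$ is the leading coefficient of an element of $R$ of degree $j$, then $c\,u_0^{1-p^j}\in\overline\FF_p$. So the ratio of any two such coefficients lies in the finite field $K\cap\overline\FF_p=\FF_{p^s}$. Consequently, the elements of $R$ of degree at most $j$ form an $\FF_p$-space of dimension at most $s(j+1)$.

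On the other hand, $l$ elements of $R$ that are right linearly independent over $\FF_p[\alpha]$ make this dimension at least $lj/r-O(1)$. Hence $R$ is a torsion-free right $\FF_p[\alpha]$-module of rank at most $rs$. Since $R$ is a domain, left multiplication embeds $\Lambda$ in the group of automorphisms of the finite-dimensional vector space $R\otimes_{\FF_p[\alpha]}\FF_p(\alpha)$. It remains to use Theorem \ref{linear}.
\end{proof}

\begin{theorem}\label{specialgrowth}
Let $S$ be a finitely generated semigroup of rational functions without free pairs. If $S$ contains a special function $A$ with $\sdeg A\geq2$, then $S$ has polynomial growth.
\end{theorem}
\begin{proof}
By Theorem \ref{main3}, all elements of $S$ lift through one group covering $\pi:\overline G\to\PP^1$. Let $\widehat S$ be generated by lifts of the generators of $S$. The fibers of $\widehat S\to S$ have at most $\deg\pi$ elements, so $\widehat S$ has no free pairs by Lemma \ref{fibers}.

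As $\Prep(A)$ is infinite, we may place the origin of $G$ above a point of $\Prep(A)$. By Corollary \ref{orbits}, the origin has a finite $\widehat S$-orbit. An affine map is determined by its linear part and its value at the origin. So it suffices to prove that the semigroup $\Lambda\subset\End(G)\setminus\{0\}$ of linear parts, which has no free pairs, has polynomial growth. For $G=\Ga$ this is Lemma \ref{additive}. In the other cases $\End(G)\otimes\mathbb Q$ is a division algebra of dimension at most four, and Theorem \ref{linear} applies to its regular representation.
\end{proof}

\section{Semigroups containing a non-special function}

\subsection{Contraction along a tower}
The point of the following theorem is that the final bound does not depend on $r$.

\begin{theorem}\label{thin}
Let $A$ be a non-special function with $\sdeg A\geq2$. For all $D\geq2$ and $r\geq1$ there is $N=N(A,D,r)\geq r$ with the following property. If $(F_t)$ is an $A$-tower, $L/F_0$ is a $D$-extension of degree at least $N$, and $LF_N$ is rational, then
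$$[LF_r:L]\leq b(D)^2.$$
\end{theorem}
\begin{proof}
It is enough to consider one tower $F_t=\kk{z_t}$. Suppose that no $N$ works. For $\nu\geq r$, take a counterexample $L$ with $N=D^\nu$, and keep the first $\nu$ non-trivial steps of a chain from $F_0$ to $L$. We get fields $F_0=L_0\subset\dots\subset L_\nu$ such that $L_\nu F_\nu$ is rational, $2\leq[L_{n+1}:L_n]\leq D$, and $[L_nF_r:L_n]\geq[LF_r:L]>b(D)^2$. We will use compactness to obtain an infinite chain with these properties.

Let $L_n^0$ be the model of $L_n$ separable over $k(z_0)$. For $n,t\leq\nu$, write $L_n^0(z_t)=k(y_{n,t})$ with $y_{0,t}=z_t$, and define rational functions $\varphi_{n,t}$, $\psi_{n,t}$ by
\begin{equation}\label{grid}
y_{n,t}=\varphi_{n,t}(y_{n+1,t})=\psi_{n,t}(y_{n,t+1}).
\end{equation}
Wherever they are defined, they satisfy the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $1\leq\deg\varphi_{n,t}\leq D$, \ $1\leq\deg\psi_{n,t}\leq\deg A$, \ $\sdeg\varphi_{n,0}\geq2$, \ $\psi_{0,t}=A$;
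\item $\varphi_{n,t}\circ\psi_{n+1,t}=\psi_{n,t}\circ\varphi_{n,t+1}$;
\item $\psi_{n+1,t}$ and $\varphi_{n,t+1}$ have no common compositional right factor of degree greater than one;
\item $\prod_{t<r}\sdeg\psi_{n,t}>b(D)^2$.
\end{enumerate}
Consider (i)--(iv) for all $n,t\geq 0$. These are countably many constructible conditions on the coefficients of the functions, and each involves finitely many unknowns. We have shown that every finite subsystem has a solution in $k$. So the whole system has a solution in an ultrapower of $k$. This solution generates a countable field, which embeds in $k$ over the field of coefficients of $A$, because $k$ is uncountable and algebraically closed. Hence the system has a solution in $k$.

Given such a solution, (ii) makes \eqref{grid} a direct system of fields $k(y_{n,t})$. Its limit is algebraic over the union of the $k(y_{0,t})$, so it embeds in $\Omega$ with $y_{0,t}\mapsto z_t$. By (iii) and the L\"uroth theorem, $k(y_{n+1,t+1})=k(y_{n+1,t},y_{n,t+1})$. By induction, $k(y_{n,t})=k(y_{n,0},z_t)$. Now (i) and (iv) show that the fields $L_n=\kk{y_{n,0}}$ satisfy the assumptions of Proposition \ref{tower}. Thus $F_\infty$ lies in a hull, and $A$ is special by Proposition \ref{lift}, a contradiction.
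\end{proof}

Clearly, any larger value of $N$ has the same property. We will apply the theorem to two towers at once.

\begin{corollary}\label{contract}
Let $(E_j)$ be an $A$-tower and $(E'_j)$ an $A'$-tower, where $A$ and $A'$ are non-special of separable degree at least two. Let $N\geq N(A,D,r)$ and $N\geq N(A',D,r')$. Suppose that $L=E_0E'_0$ is a $D$-extension of degree at least $N$ of both $E_0$ and $E'_0$, and that $E_NE'_N$ is rational. Then
$$[E_rE'_{r'}:E_r]\leq\frac{b(D)^4}{(\sdeg A)^r}\,[E_0E'_0:E_0].$$
\end{corollary}
\begin{proof}
Both $LE_r$ and $LE'_{r'}$ have degree at most $b(D)^2$ over $L$. Hence $[E_rE'_{r'}:E_0]\leq b(D)^4[L:E_0]$, and we divide by $[E_r:E_0]$.
\end{proof}

\subsection{Elements of equal degree}
Until the end of this section, $S$ is a finitely generated semigroup of rational functions without free pairs, and $A\in S$ is a non-special function with $d=\sdeg A\geq2$.

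\begin{theorem}\label{close}
There is a constant $C$ such that for all $U,V\in S$ with $\deg U=\deg V$ and $\sdeg U=\sdeg V$ we have
$$[k(U,V):k(U)]=[k(U,V):k(V)]\leq C.$$
\end{theorem}
\begin{proof}
Let $D$ be the largest separable degree of a generator of $S$. Choose $r$ with $d^r\geq2b(D)^4$, and set
$$N=N(A,D,r),\qquad C_1=Nd^r,\qquad C=C_1d^N.$$
These numbers do not depend on $U,V$. Now let $m=\sdeg U$, choose $h$ with $2^h\geq md^N$, and put $n=hr+N$.

The functions $A^{\circ n}\circ U$ and $A^{\circ n}\circ V$ do not form a free pair, so two distinct words in them have the same value. By comparison of degrees, the words have the same length. Cancelling common letters on the right, we obtain a relation
\begin{equation}\label{relation}
A^{\circ n}\circ W_1\circ\dots\circ A^{\circ n}\circ W_l=A^{\circ n}\circ W'_1\circ\dots\circ A^{\circ n}\circ W'_l,
\end{equation}
where $W_i,W'_i\in\{U,V\}$, $W_l=U$, and $W'_l=V$. For $1\leq i\leq l$ and $0\leq j\leq n$, set
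$$E_{i,j}=\kk{A^{\circ(n-j)}\circ W_i\circ A^{\circ n}\circ W_{i+1}\circ\dots\circ A^{\circ n}\circ W_l},$$
and define $E'_{i,j}$ in the same way from the right side of \eqref{relation}. For fixed $i$, each of these two sequences is the beginning of an $A$-tower. The field $\kk z$ has the same degree over $E_{i,j}$ and $E'_{i,j}$, so we may define
$$\delta_{i,j}=[E_{i,j}E'_{i,j}:E_{i,j}]=[E_{i,j}E'_{i,j}:E'_{i,j}].$$
Enlarging $E$ does not increase $[EE':E]$, and replacing $E'$ by an extension of degree $e$ multiplies it by at most $e$. Together with \eqref{relation}, this gives
\begin{equation}\label{lip}
\delta_{1,0}=1,\qquad\delta_{i,j+1}\leq d\,\delta_{i,j},\qquad\delta_{i+1,0}\leq m\,\delta_{i,n}.
\end{equation}

Writing $A$, $U$, and $V$ as products of generators, we see that $E_{i,j}$ and $E'_{i,j}$ are $D$-extensions of the common subfield $E_{1,0}=E'_{1,0}$. So their compositum is a $D$-extension of each of them. All composita in question are rational, since they lie in $\kk z$. Therefore, if $j+N\leq n$ and $\delta_{i,j}\geq N$, Corollary \ref{contract} gives $\delta_{i,j+r}\leq\delta_{i,j}/2$. If $\delta_{i,j}<N$, then $\delta_{i,j+r}\leq C_1$ by \eqref{lip}. Thus
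$$\delta_{i,j+r}\leq\max(\delta_{i,j}/2,\,C_1),\qquad j+N\leq n.$$

Suppose that $\delta_{i,0}\leq2^hC_1$, which is true for $i=1$. Then $\delta_{i,hr}\leq C_1$, and $\delta_{i,n}\leq C$ by \eqref{lip}. If $i<l$, it follows that $\delta_{i+1,0}\leq mC\leq2^hC_1$. By induction, $\delta_{l,n}\leq C$.

Since $E_{l,n}=\kk U$ and $E'_{l,n}=\kk V$, the number $\delta_{l,n}$ is the separable degree of $k(U,V)$ over both $k(U)$ and $k(V)$. These two extensions also have the same degree. The functions $U$ and $V$ cannot both be $p$th powers in $k(U,V)$, so one of the extensions is separable. Hence both have degree $\delta_{l,n}$.
\end{proof}

\begin{corollary}\label{count}
The number of elements of $S$ with prescribed degree and separable degree is bounded by a constant.
\end{corollary}
\begin{proof}
Choose a set $Y\subset\Pi=\Prep(A)$ of $2C^2+1$ points, and a finitely generated field $K$ over which $S$ and the points of $Y$ are defined. The set $\Pi_C$ of points of $\Pi$ of degree at most $C$ over $K$ is finite.

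For $U,V$ as in Theorem \ref{close}, the image $Z$ of $(U,V):\PP^1\to\PP^1\times\PP^1$ is an irreducible curve over $K$ of bidegree at most $(C,C)$. Given $y\in Y$, choose $x$ with $U(x)=y$. Then $V(x)\in\Pi$ by Corollary \ref{orbits}. As $(y,V(x))\in Z$, we even have $V(x)\in\Pi_C$. So $Z$ contains the graph of a map $Y\to\Pi_C$. Two distinct irreducible curves of bidegree at most $(C,C)$ have at most $2C^2$ common points. Hence there are at most $|\Pi_C|^{|Y|}$ possibilities for $Z$. Finally, $U$ and $Z$ leave at most $C$ possibilities for $V$.
\end{proof}

\subsection{Separable degrees}

\begin{proposition}\label{degrees}
The separable degrees of all elements of $S$ are powers of one integer.
\end{proposition}
\begin{proof}
It suffices to show that $d$ and $m=\sdeg B$ are multiplicatively dependent for each $B\in S$ with $m\geq2$. Such a $B$ is non-special, since otherwise $A$ would be special by Theorem \ref{main3}. For large $n$, consider the fields
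$$E_j=\kk{A^{\circ(n-j)}\circ B^{\circ n}},\qquad E'_i=\kk{B^{\circ(n-i)}\circ A^{\circ n}},\qquad 0\leq i,j\leq n.$$
By Theorem \ref{close}, $E_0E'_0$ has degree at most $C$ over $E_0$ and $E'_0$. So $E_jE'_i$ is a $D$-extension of both $E_j$ and $E'_i$, where now $D=\max(C,d,m)$. Define $i(j)$ by $m^{i(j)}\leq d^j<m^{i(j)+1}$, and let $\delta_j$ and $\delta'_j$ be the degrees of $E_jE'_{i(j)}$ over $E_j$ and $E'_{i(j)}$. Then
\begin{equation}\label{ratio}
\delta'_j/\delta_j=d^j/m^{i(j)}\in[1,m).
\end{equation}

Choose $r,r'$ with $m^{r'}\geq d^r\geq b(D)^4$, so that $i(j+r)\leq i(j)+r'$, and let $N$ be as in Corollary \ref{contract} for $A$ and $B$. Assume that $j,i(j)\leq n-N$. If $\delta_j\geq N$, that corollary gives $\delta_{j+r}\leq\delta_j$. Otherwise $\delta_{j+r}\leq m^{r'}N$. Hence $\delta_j\leq\max(C,m^{r'}N)$ for all multiples $j$ of $r$ in this range. The bound does not depend on $n$. By \eqref{ratio}, the numbers $d^j/m^{i(j)}$ with $r\mid j$ take finitely many values, so two of them coincide.
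\end{proof}

\section{Growth and amenability}

\begin{proof}[Proof of Theorem \ref{main1}]
We start with $1\Rightarrow2$. If $S$ consists of M\"obius transformations, we apply Theorem \ref{linear} to ${\rm PGL}_2(k)\subset{\rm GL}_3(k)$. So assume that $S$ has an element of degree at least two. If $S$ contains a special function of separable degree at least two, we use Theorem \ref{specialgrowth}.

In the remaining cases, the homomorphism $B\mapsto(\deg B,\sdeg B)$ has fibers of bounded cardinality. If $S$ contains a non-special function of separable degree at least two, this is Corollary \ref{count}. Otherwise, every element of $S$ has the form $\mu(z^q)$, where $\mu$ is a M\"obius transformation and $q$ is a power of $p$. Such a function is determined by $q$ and its values at three points, and by Corollary \ref{orbits} we can choose three points with finite $S$-orbits. The image of the homomorphism is a finitely generated commutative semigroup, so $S$ has polynomial growth.

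The implication $2\Rightarrow3$ follows from Lemma \ref{folner}, and $3\Rightarrow4$ holds for all semigroups. A free semigroup of rank two is not right reversible, so $4\Rightarrow1$. If $S$ is not finitely generated, we get $1\Rightarrow3$ by applying $1\Rightarrow 2$ to its finitely generated subsemigroups and using Lemma \ref{folner} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A function $\mu(z^q)$, where $q>1$ is a power of $p$, has $q+1$ distinct fixed points. Moving three of them to $0,1,\infty$ conjugates it to $z^q$, so it is special. Thus the given non-special function has separable degree at least two, and the results of Section 5 apply under condition 1). Corollary \ref{count} gives $1\Rightarrow3$. By Proposition \ref{degrees}, and since $\deg B/\sdeg B$ is a power of $p$, the pair $(\deg B,\sdeg B)$ takes $O(n^2)$ values on products of at most $n$ generators. It takes $O(n)$ values if the generators are separable. Hence $1\Rightarrow2$, and $1\Rightarrow4$ in the separable case. Each of the conditions 2)--5) evidently excludes free pairs.

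It remains to prove $1\Rightarrow5$. By Proposition \ref{degrees}, after passing to iterates we may assume that $\deg A=\deg B$. For large $n$, two of the functions $A^{\circ i}\circ B^{\circ(n-i)}$, $1\leq i\leq n$, coincide by 3). Cancelling on the right, we get
$$A^{\circ i}\circ B^{\circ h}=A^{\circ(i+h)}$$
for some $i,h\geq1$. As in \cite{pak}, this equality persists when $i$ is increased and when $h$ is replaced by a multiple. The same holds with $A$ and $B$ interchanged. So for a sufficiently divisible $l$ we have $A^{\circ2l}=A^{\circ l}\circ B^{\circ l}$ and $B^{\circ2l}=B^{\circ l}\circ A^{\circ l}$.
\end{proof}

\end{document}
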